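\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\omf}{\operatorname{mf}_{\cO}}

\title{Arbitrarily large Morita Frobenius numbers\\ from one projective module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof that every positive integer is the $\cO$-Morita Frobenius number of a block, a theorem of Livesey. The same proof gives the corresponding theorem of Eisele and Livesey over $k$. Our blocks are distinguished from their Galois conjugates by the endomorphism algebra of one projective indecomposable module, which is a quantum complete intersection on two generators.
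\end{abstract}

\section{Introduction}

Fix a prime $l$ and an $l$-modular system $(K,\cO,k)$ whose residue field $k$ is algebraically closed. A bar denotes reduction from $\cO$ to $k$. If $H$ is a finite group, then raising all coefficients to the power $l^m$ is a ring automorphism of $kH$. It permutes the blocks of $kH$, and hence those of $\cO H$, and we write $b^{(l^m)}$ for the image of a block $b$. The following invariants go back to Kessar~\cite{ke04}.

\begin{defi}
For a block $b$ of $\cO H$, the \emph{$\cO$-Morita Frobenius number} $\omf(b)$ is the least $m\geq1$ for which the $\cO$-algebras $b$ and $b^{(l^m)}$ are Morita equivalent. The \emph{Morita Frobenius number} $\mf(\overline b)$ is the least $m\geq 1$ for which their reductions are Morita equivalent $k$-algebras.
\end{defi}

These numbers arose from Donovan's conjecture, that the blocks with a given defect group fall into finitely many Morita equivalence classes. The conjecture amounts to bounding both the Cartan invariants and the Morita Frobenius numbers in terms of the defect group; see~\cite{ke04} over $k$ and~\cite{eel20} over $\cO$. Proofs of it have recently been announced~\cite{op26}, but play no role here.

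Benson and Kessar~\cite{bk07} found the first blocks with Morita Frobenius number two, and asked whether there is a bound valid for all blocks. Two is a bound for blocks with normal abelian defect group and abelian inertial quotient~\cite{bkl19}, and four is a bound for blocks of quasi-simple groups~\cite{fk19}. In general there is none: Livesey~\cite{li19} showed that $\omf$ takes every positive integer value, and Eisele and Livesey~\cite{el22} later did the same for $\mf$. We prove both results at once (see Theorem~\ref{thm:main}).

\begin{thm*}
Given a prime $l$ and an integer $n\geq1$, some finite group has an $\cO$-block $b$ with $\omf(b)=\mf(\overline b)=n$.
\end{thm*}

The proof in~\cite{li19} determines the shape of an arbitrary Morita bimodule. It relies on Weiss' criterion for permutation lattices, on Puig's description of Morita equivalences with trivial source, and on the computation of a normaliser in the automorphism group of the defect group. The longer proof in~\cite{el22} describes the block as a twisted tensor product and follows certain subspaces through an arbitrary isomorphism, modulo the cube of the radical. Both start from an auxiliary prime in an arithmetic progression.

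We need none of this. From~\cite{li19,el22} we keep the idea of letting a Heisenberg group act on a product of two groups, and the automorphism that exchanges the factors. The new point is to take each factor to be the affine group of a field of characteristic $l$, acted on by field automorphisms. Uniqueness of base $l$ expansions then shows that one projective indecomposable module has endomorphism algebra
\[
k\langle X,Y\rangle/(X^{r+1},\,Y^{r+1},\,XY-\zeta YX),
\]
where $\zeta$ is the value of the central character of the block on a generator of the centre. This module is recognised by its first two radical layers, so $\zeta^{\pm1}$ is a Morita invariant. Quantum complete intersections appeared as basic algebras of blocks in~\cite{bg04,hk05}, and using their parameters to tell Frobenius twists apart is the idea of Benson and Kessar~\cite{bk07}. Beyond textbook representation theory, we use only the Perron--Frobenius theorem.

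Modules are finitely generated left modules, and $J(A)$ is the radical of an algebra $A$. If $Z$ is an abelian $l'$-group and $\varphi\in\Irr(Z)$, then $\varphi$ takes values in $\cO$ by Hensel's lemma, and $e_\varphi\in\cO Z$ denotes the associated idempotent.

Two Morita invariants are recorded in \S\ref{sec:prelim}. The blocks $B_\varphi$ are constructed in \S\ref{sec:def}, and the theorem is proved in \S\ref{sec:main}.

\section{Morita equivalences between blocks}\label{sec:prelim}

Both lemmas of this section are standard in nature. For the eigenvector in the first, compare~\cite{kmw02}; for the second, compare~\cite{bk07}.

\begin{lem}\label{lem:dim}
Let $H=D\rtimes E$, with $D$ an $l$-group and $E$ an $l'$-group. A Morita equivalence between two blocks of $kH$ of equal dimension preserves the dimensions of simple modules.
\end{lem}

\begin{proof}
The projective cover of a simple module $S$ is $kH\otimes_{kE}S$, of dimension $|D|\dim S$. Match the simple modules of the two blocks by the equivalence, and let $(d_i)$ and $(d_i')$ list their dimensions. Both are then positive eigenvectors of the common Cartan matrix, with eigenvalue $|D|$. The Cartan matrix of a block is non-negative and irreducible, so by the Perron--Frobenius theorem its positive eigenvectors are proportional. The blocks have dimensions $|D|\sum d_i^2$ and $|D|\sum d_i'^{\,2}$, so the two vectors are equal.
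\end{proof}

For an integer $r\geq2$ and $\zeta\in k^\times$, put
\[
\Lambda_r(\zeta):=k\langle X,Y\rangle/(X^{r+1},\,Y^{r+1},\,XY-\zeta YX).
\]

\begin{lem}\label{lem:qci}
If $\Lambda_r(\zeta)\cong\Lambda_r(\xi)$ as $k$-algebras, then $\xi=\zeta^{\pm1}$.
\end{lem}

\begin{proof}
Let $J=(X,Y)$ be the radical of $\Lambda_r(\zeta)$. As $r+1\geq3$, the kernel of the multiplication map $J/J^2\otimes_k J/J^2\to J^2/J^3$ is the line spanned by $X\otimes Y-\zeta\,Y\otimes X$. This tensor has matrix
$N=\left(\begin{smallmatrix}0&1\\-\zeta&0\end{smallmatrix}\right)$.
Rescaling it and changing the basis of $J/J^2$ replaces $N$ by $cQNQ^{\top}$, with $c\in k^\times$ and $Q$ invertible. Therefore
\[
\det(N+N^{\top})/\det N=2-\zeta-\zeta^{-1}
\]
depends only on the algebra. So $\xi+\xi^{-1}=\zeta+\zeta^{-1}$, that is, $\xi=\zeta^{\pm1}$.
\end{proof}

\section{Definition of $B_\varphi$}\label{sec:def}

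Let $r\geq2$ be prime to $l$, put $q:=l^r$, and regard $\F_q$ as a subfield of $k$. Let $L:=\F_q\rtimes\F_q^\times$ be the affine group, and let $\sigma$ be the automorphism of $L$, of order $r$, induced by $c\mapsto c^{1/l}$. Let
\[
\Gamma:=\langle x,y,z\mid x^r=y^r=z^r=1,\ z\text{ central},\ xy=zyx\rangle
\]
be the Heisenberg group over $\Z/r\Z$, of order $r^3$, and put $Z:=\langle z\rangle$.

\begin{defi}
Let $G:=(L\times L)\rtimes\Gamma$, where $xgx^{-1}=(\sigma(g_1),g_2)$ and $ygy^{-1}=(g_1,\sigma(g_2))$ for $g=(g_1,g_2)\in L\times L$, and $z$ acts trivially. For $\varphi\in\Irr(Z)$, let $B_\varphi:=\cO Ge_\varphi$.
\end{defi}

Write $D:=\F_q\times\F_q$, $T:=\F_q^\times\times\F_q^\times$ and $E:=T\rtimes\Gamma$. Then $G=D\rtimes E$, and $E$ is an $l'$-group. The element $(t_1,t_2)x^iy^j$ of $E$ acts on $D$ by $(c,d)\mapsto(t_1\sigma^i(c),t_2\sigma^j(d))$, so $C_G(D)=D\times Z$. Central idempotents of $kG$ lie in the group algebra of the centraliser of any normal $l$-subgroup, so here they lie in $kZ$. Hence the $B_\varphi$ are the blocks of $\cO G$. They all have rank $|G|/r$.

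Write $[c,d]$ for $(c,d)\in D$ viewed in $kD$, and define
\[
u_i:=\sum_{c\in\F_q^\times}c^{-l^i}[c,0],\qquad
v_i:=\sum_{c\in\F_q^\times}c^{-l^i}[0,c]\qquad(i\in\Z/r\Z).
\]

\begin{lem}\label{lem:kD}
The $2r$ elements $u_i,v_i$ generate $J(kD)$, and $kD$ is the polynomial algebra on them modulo the relations $u_i^l=v_i^l=0$.
\end{lem}

\begin{proof}
The sum $\sum_{c\in\F_q^\times}c^m$ is $-1$ if $q-1$ divides $m$, and $0$ otherwise. So the $u_i,v_i$ lie in the augmentation ideal $I=J(kD)$, and their $l$th powers vanish because $D$ is elementary abelian. The linear forms $[c,d]\mapsto -c^{l^i}$ and $[c,d]\mapsto -d^{l^i}$ come from homomorphisms $D\to(k,+)$, so they vanish on $I^2$. By the same formula they are dual to the $u_i,v_i$. As $\dim I/I^2=2r$, the $u_i,v_i$ give a basis of $I/I^2$, and so generate $I$ as an ideal and $kD$ as an algebra. There are no further relations, since $\dim kD=l^{2r}$.
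\end{proof}

For $0\leq a\leq q-1$ with base $l$ expansion $a=\sum_{i=0}^{r-1}a_il^i$, put $u(a):=\prod_iu_i^{a_i}$ and $v(a):=\prod_iv_i^{a_i}$. By the lemma, the products $u(a)v(a')$ form a basis of $kD$.

For $\alpha,\beta\in\Z/(q-1)\Z$, let $f_{\alpha,\beta}\in kT$ be the idempotent of the character $(t_1,t_2)\mapsto t_1^\alpha t_2^\beta$. These idempotents are orthogonal and have sum $1$. A change of summation variable shows that conjugation by $(t_1,t_2)\in T$ multiplies $u_i$ by $t_1^{l^i}$ and $v_i$ by $t_2^{l^i}$. From this and the action of $x$ and $y$ we get
\begin{equation}\label{eq:rules}
\begin{aligned}
u_if_{\alpha,\beta}&=f_{\alpha+l^i,\beta}\,u_i,\quad& xf_{\alpha,\beta}&=f_{l\alpha,\beta}\,x,\quad& xu_i&=u_{i+1}x,\quad& xv_i&=v_ix,\\
v_if_{\alpha,\beta}&=f_{\alpha,\beta+l^i}\,v_i,& yf_{\alpha,\beta}&=f_{\alpha,l\beta}\,y,& yv_i&=v_{i+1}y,& yu_i&=u_iy.
\end{aligned}
\end{equation}

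\section{Arbitrarily large Morita Frobenius numbers}\label{sec:main}

Fix $\varphi\in\Irr(Z)$ and put
\[
\zeta:=\overline{\varphi(z)},\qquad A:=\overline{B_\varphi}=kG/(z-\zeta),\qquad J:=J(A).
\]
We use the same names for elements of $kG$ and their images in $A$, so that $xy=\zeta yx$. The subalgebra $A_0:=kE/(z-\zeta)$ is semisimple, and multiplication identifies $A$ with both $A_0\otimes_kkD$ and $kD\otimes_kA_0$ as a vector space. Since $A_0J(kD)$ is a nilpotent ideal with quotient $A_0$, we have $J^m=A_0J(kD)^m$ for all $m$. Define semisimple $A$-modules
\[
M(\alpha,\beta):=Af_{\alpha,\beta}/Jf_{\alpha,\beta}\cong A_0f_{\alpha,\beta}.
\]
The elements $x^iy^jf_{\alpha,\beta}$ with $0\leq i,j<r$ form a basis, so $\dim M(\alpha,\beta)=r^2$. Every simple $A$-module is a summand of some $M(\alpha,\beta)$.

Let $o(\alpha)$ be the length of the orbit of $\alpha\in\Z/(q-1)\Z$ under multiplication by $l$. It divides $r$. Call $\alpha$ \emph{fixed} if $o(\alpha)=1$.

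\begin{lem}\label{lem:simples}
The module $M(\alpha,\beta)$ is simple if and only if $o(\alpha)=o(\beta)=r$. If $o(\beta)=r$, then all its simple summands have dimension $r\,o(\alpha)$. The same holds with the roles of $\alpha$ and $\beta$ exchanged.
\end{lem}

\begin{proof}
Put $f:=f_{\alpha,\beta}$. By~\eqref{eq:rules}, the algebra $fA_0f\cong\End_A(M(\alpha,\beta))^{\rm op}$ has as a basis those $x^iy^jf$ with $o(\alpha)\mid i$ and $o(\beta)\mid j$. This gives the first claim. If $o(\beta)=r$, the algebra is commutative of dimension $r/o(\alpha)$, so $M(\alpha,\beta)$ is a direct sum of $r/o(\alpha)$ simple modules. None of them is annihilated by $f$, nor therefore by any of the $r\,o(\alpha)$ pairwise orthogonal $\Gamma$-conjugates of $f$. So each has dimension at least $r\,o(\alpha)$, and equality holds because the dimensions add up to $r^2$.
\end{proof}

Call a simple $A$-module with projective cover $P$ \emph{special} if it has dimension $r^2$ and $JP/J^2P$ has exactly $2r$ composition factors of dimension $r$, counted with multiplicity.

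\begin{lem}\label{lem:special}
The module $M(-1,-1)$ is special. Every special module is isomorphic to some $M(\alpha,\beta)$ with $\alpha+1$ and $\beta+1$ fixed.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:simples}, the simple modules of dimension $r^2$ are the $M(\alpha,\beta)$ with $o(\alpha)=o(\beta)=r$. Such a module has projective cover $P=Af_{\alpha,\beta}$. By Lemma~\ref{lem:kD}, $J/J^2$ is a free left $A_0$-module on the $u_i$ and $v_j$, so~\eqref{eq:rules} gives
\[
JP/J^2P\cong\bigoplus_{i=0}^{r-1}M(\alpha+l^i,\beta)\ \oplus\ \bigoplus_{j=0}^{r-1}M(\alpha,\beta+l^j).
\]
By Lemma~\ref{lem:simples}, $M(\alpha+l^i,\beta)$ has $r$ composition factors of dimension $r$ if $\alpha+l^i$ is fixed, and none otherwise. Now $\alpha+l^i$ is fixed precisely when $(l-1)l^i\equiv-(l-1)\alpha \pmod{q-1}$. This happens for at most one $i$, since the integers $(l-1)l^i$ with $0\leq i<r$ are distinct and lie between $1$ and $q-1$. The same applies to the second sum.

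So $M(\alpha,\beta)$ is special if and only if $\alpha+l^i$ and $\beta+l^j$ are fixed for some $i$ and $j$. This holds for $\alpha=\beta=-1$, and $o(-1)=r$. In general, $f_{\alpha,\beta}$ is $\Gamma$-conjugate to $f_{l^{-i}\alpha,\,l^{-j}\beta}$, so we may arrange that $i=j=0$.
\end{proof}

\begin{lem}\label{lem:corner}
If $\alpha+1$ and $\beta+1$ are fixed and $f:=f_{\alpha,\beta}$, then $fAf\cong\Lambda_r(\zeta)$.
\end{lem}

\begin{proof}
The elements $u(a)v(a')x^iy^jf$, with $0\leq a,a'\leq q-1$ and $0\leq i,j<r$, form a basis of $Af$. By~\eqref{eq:rules}, left multiplication by $f$ fixes such an element if
\[
a+l^i\alpha\equiv\alpha\quad\text{and}\quad a'+l^j\beta\equiv\beta\pmod{q-1},
\]
and annihilates it otherwise. As $\alpha+1$ is fixed, the first congruence reads $a\equiv l^i-1$. Thus either $a=l^i-1$, or $i=0$ and $a=l^r-1$. The second congruence is solved in the same way. Since $x^r=y^r=1$, it follows that $fAf$ has basis
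\begin{equation}\label{eq:basis}
u(l^i-1)\,v(l^j-1)\,x^iy^jf\qquad(0\leq i,j\leq r).
\end{equation}

Put $X:=u_0^{l-1}x$ and $Y:=v_0^{l-1}y$. Both commute with $f$, because $l\alpha+l-1=\alpha$ and $l\beta+l-1=\beta$. By~\eqref{eq:rules}, we have $XY=\zeta YX$ and
\[
X^i=u_0^{l-1}u_1^{l-1}\cdots u_{i-1}^{l-1}\,x^i=u(l^i-1)\,x^i\qquad(0\leq i\leq r).
\]
Moreover $X^{r+1}=u(q-1)u_0^{l-1}x=0$, as $u_0^l=0$. The analogous formulae hold for $Y$. So $Xf$ and $Yf$ satisfy the defining relations of $\Lambda_r(\zeta)$. The resulting homomorphism $\Lambda_r(\zeta)\to fAf$ takes the spanning set $X^iY^j$ $(0\leq i,j\leq r)$ to the basis~\eqref{eq:basis}, and so is an isomorphism.
\end{proof}

\begin{prop}\label{prop:ME}
For $\varphi,\vartheta\in\Irr(Z)$ the following are equivalent.
\begin{enumerate}
\item $\vartheta=\varphi^{\pm1}$.
\item $B_\varphi$ and $B_\vartheta$ are Morita equivalent over $\cO$.
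\item $\overline{B_\varphi}$ and $\overline{B_\vartheta}$ are Morita equivalent over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
There is an automorphism of $G$ that exchanges the two copies of $L$, exchanges $x$ and $y$, and inverts $z$. It carries $B_\varphi$ onto $B_{\varphi^{-1}}$, so (1) implies (2). Reduction to $k$ shows that (2) implies (3).

Assume (3). The equivalence preserves projective covers and radical layers, and by Lemma~\ref{lem:dim} it preserves the dimensions of simple modules. It therefore takes special modules to special modules, and these exist by Lemma~\ref{lem:special}. The projective covers of two corresponding special modules have isomorphic endomorphism algebras. Since $\End_A(Af)^{\rm op}\cong fAf$, Lemmas~\ref{lem:special} and~\ref{lem:corner} give
\[
\Lambda_r\big(\overline{\varphi(z)}\big)\cong\Lambda_r\big(\overline{\vartheta(z)}\big).
\]
By Lemma~\ref{lem:qci}, $\overline{\vartheta(z)}=\overline{\varphi(z)}^{\,\pm1}$. Reduction is injective on $r$th roots of unity, so (1) holds.
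\end{proof}

\begin{thm}\label{thm:main}
Given a prime $l$ and an integer $n\geq1$, some finite group has an $\cO$-block $b$ with $\omf(b)=\mf(\overline b)=n$.
\end{thm}

\begin{proof}
Take $r:=l^n+1$ and $b:=B_\varphi$, where $\varphi\in\Irr(Z)$ has order $r$. Raising the coefficients of $\overline{e_\varphi}=r^{-1}\sum_{g\in Z}\overline{\varphi(g)}^{\,-1}g$ to the power $l^m$ gives $\overline{e_{\varphi^{l^m}}}$, so $b^{(l^m)}=B_{\varphi^{l^m}}$. By Proposition~\ref{prop:ME}, both $\omf(b)$ and $\mf(\overline b)$ equal the least $m\geq1$ with $l^m\equiv\pm1\pmod r$. This is $n$, because $l^n=r-1$, while $1<l^m<r-1$ for $0<m<n$.
\end{proof}

\end{document}
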